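# Viscous flow around an obstacle shrinking to a curve: a proof from one energy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacave proved that two-dimensional Navier–Stokes flows around obstacles shrinking to an arc, with fixed initial vorticity and circulation, converge in $L^2_{\rm loc}$ to the unique flow outside the arc. We give a short proof. The initial data converge because, after subtracting one fixed vortex, they are orthogonal projections of the limit datum. A single energy inequality then gives uniqueness, uniform bounds, strong convergence and existence. No compact embedding and no boundary estimate for conformal maps is used. The proof needs no smoothness of the obstacles, and it gives convergence in the global energy norm.

## 1. The theorem

### Setting

Identify $\mathbb R^2$ with $\mathbb C$, put $\nabla^\perp=(-\partial_2,\partial_1)$, and fix a viscosity $\nu>0$. Vector fields are extended by zero to $\mathbb R^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R^2)$, and $\|\cdot\|_4$ for the $L^4$ norm.

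An *obstacle* is a compact connected set with more than one point and with connected complement. Jordan arcs and closed Jordan domains are examples. Let $O_\varepsilon$, $\varepsilon\ge0$, be obstacles, put $\Gamma=O_0$, and assume:

> **(S)** $\Gamma\subset O_\varepsilon$, and every neighbourhood of $\Gamma$ contains $O_\varepsilon$ for all small $\varepsilon$.

Let $\Pi_\varepsilon=\mathbb R^2\setminus O_\varepsilon$. Let $\mathcal D_\varepsilon$ be the space of divergence-free fields in $C_c^\infty(\Pi_\varepsilon)$, and let $\mathcal H_\varepsilon$ and $\mathcal V_\varepsilon$ be its closures in $L^2$ and $H^1$. By (S),

$$\mathcal D_\varepsilon\subset\mathcal D_0,\quad\text{and each }\varphi\in\mathcal D_0\text{ lies in }\mathcal D_\varepsilon\text{ for all small }\varepsilon. \tag{1}$$

Let $T_\varepsilon:\Pi_\varepsilon\to\{|\xi|>1\}$ be a Riemann map. It has a simple pole at infinity. Since it is a homeomorphism, $|T_\varepsilon(x)|\to1$ as $x\to O_\varepsilon$.

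Fix $\omega_0\in C_c^\infty(\Pi_0)$ and $\gamma\in\mathbb R$, and put $\alpha=\gamma+\int\omega_0$. The initial velocity with vorticity $\omega_0$ and circulation $\gamma$ is $U^\varepsilon=\nabla^\perp\psi_\varepsilon$, where

$$\psi_\varepsilon(x)=\frac1{2\pi}\int\log\left|\frac{T_\varepsilon(x)-T_\varepsilon(y)}{1-T_\varepsilon(x)\overline{T_\varepsilon(y)}}\right|\omega_0(y)\,dy+\frac{\alpha}{2\pi}\log|T_\varepsilon(x)|. \tag{2}$$

In the notation of [L1], $U^\varepsilon=K^\varepsilon[\omega_0]+\alpha H^\varepsilon$ and $U^0=K[\omega_0]+\alpha H$.

These fields have infinite energy if $\alpha\neq0$, so we subtract a fixed vortex

$$v=\nabla^\perp\chi,\qquad \chi=g(|T_0|).$$

Here $g$ is smooth, $g=0$ near $1$, and $g'(r)=\alpha/(2\pi r)$ for large $r$. The field $v$ of [L1, Definition 4.4] has this form. It is smooth and divergence free, and it vanishes near $\Gamma$. At infinity $v=O(|x|^{-1})$ and $\nabla v=O(|x|^{-2})$, so $v\in L^4$ and $\nabla v\in L^2$. From now on, $\varepsilon\geq 0$ is so small that $O_\varepsilon$ misses the supports of $\omega_0$ and $\chi$.

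As in [L1, Definition 4.4], a *weak solution in $\Pi_\varepsilon$* is a field $u$ such that

$$u-v\in C([0,\infty);\mathcal H_\varepsilon)\cap L^2_{\rm loc}([0,\infty);\mathcal V_\varepsilon)$$

and, for every divergence-free $\Psi\in C_c^\infty((0,\infty)\times\Pi_\varepsilon)$,

$$\int_0^\infty\!\!\int\big(u\cdot\partial_t\Psi+[(u\cdot\nabla)\Psi]\cdot u+\nu\,u\cdot\Delta\Psi\big)\,dx\,dt=0. \tag{3}$$

**Theorem.** *Assume* (S). *For every small $\varepsilon\ge0$ there is exactly one weak solution $u^\varepsilon$ in $\Pi_\varepsilon$ with $u^\varepsilon(0)=U^\varepsilon$. For every $\tau<\infty$,*

$$\max_{0\le t\le\tau}\|u^\varepsilon(t)-u^0(t)\|^2+\int_0^\tau\|\nabla(u^\varepsilon-u^0)\|^2\,dt\longrightarrow0\qquad(\varepsilon\to0).$$

### Previous results

Following the work of Iftimie, Lopes Filho and Nussenzveig Lopes [ILN] on obstacles shrinking to a point, Lacave [L1, Theorem 1.1 and Proposition 5.1] proved that $u^0$ exists and is unique, and that $u^\varepsilon\to u^0$ in $L^2_{\rm loc}([0,\infty)\times\Pi_0)$. He assumes that $\Gamma$ is a $C^2$ arc, that $O_\varepsilon$ is smooth for $\varepsilon>0$, and that the maps $T_\varepsilon$ satisfy five conditions. Section 5 checks that the Theorem contains his result.

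I know of no other proof of that result. The closest later argument is Lacave's treatment of rough obstacles for finite-energy flows in three dimensions [L3]; see also [IK]. It obtains the initial data as Leray projections, but still treats the evolution by local compactness. That step is delicate, because divergence-free test fields do not detect gradients of harmonic functions. In [L3, §2.2] it requires a local Helmholtz decomposition, Ascoli's theorem, interpolation and a diagonal extraction.

### What is new

The main contribution is the simpler proof.

| Step | In [L1] | Here |
|---|---|---|
| Initial data | Boundary regularity of $T_0$ and Biot–Savart estimates from [L2] | An orthogonal projection |
| Infinite energy | An $\varepsilon$-dependent vortex, estimated uniformly | One fixed vortex |
| Existence for $\varepsilon>0$ | The $L^{2,\infty}$ theory of [KY] | A special case of the convergence argument |
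| Bounds, convergence, uniqueness | Three arguments, including local compactness | Three choices of $z$ in Lemma 1 |

The statement also improves on [L1]: the only geometric hypothesis is (S), and the convergence is global in space, uniform on bounded time intervals, and includes the gradients.

The ingredients have known sources. Lemma 1 is the uniqueness estimate of Lions and Prodi [LP], written with an arbitrary comparison field as in P.-L. Lions's dissipative solutions [Li, §4.4]. Comparing with fields close to a weak limit is a form of Minty's device [M]. Menaldi and Sritharan [MS] used that device to construct two-dimensional stochastic flows without compactness, and Breckner [B] proved strong convergence of Galerkin approximations for such flows. Here we treat the spaces $\mathcal V_\varepsilon$ as Galerkin spaces for $\mathcal V_0$, and we extend the projection argument of [L3] to nonzero circulation.

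## 2. The inequality

Fix $\tau>0$ and put $Q=(0,\tau)\times\mathbb R^2$. Let $X=C([0,\tau];L^2)\cap L^2(0,\tau;H^1)$, with

$$\|w\|_X^2=\max_{t\le\tau}\|w(t)\|^2+\int_0^\tau\|w\|_{H^1}^2\,dt.$$

Let $V$ be any closed subspace of $H^1(\mathbb R^2)^2$ consisting of divergence-free fields. Let $H$ be its closure in $L^2$, so that $V\subset H\subset V'$, and put

$$W(V)=\{w\in L^2(0,\tau;V):\ w'\in L^2(0,\tau;V')\}.$$

We use two textbook facts.

* **(A)** Ladyzhenskaya's inequality: $\|f\|_4^2\le C\|f\|\,\|\nabla f\|$ for $f\in H^1(\mathbb R^2)$ [T, Ch. III, Lemma 3.3]. In particular, $X$ embeds continuously in $L^4(Q)$.
* **(B)** $W(V)$ embeds continuously in $C([0,\tau];H)$, hence in $X$. For $y,z\in W(V)$, the function $(y,z)$ is absolutely continuous in $t$, with derivative $\langle y',z\rangle+\langle z',y\rangle$. Polynomials in $t$ with coefficients in $V$ are dense in $W(V)$ [Z, Proposition 23.23]. The coefficients may therefore be taken in any dense subspace of $V$.

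Define the flux $F$ and, for $z\in W(V)$, the residual $Rz\in L^2(0,\tau;V')$ by

$$F(z)=\nu\nabla(v+z)-(v+z)\otimes(v+z),\qquad \langle Rz,\varphi\rangle=\langle z',\varphi\rangle+(F(z),\nabla\varphi)\quad(\varphi\in V).$$

Our convention is $(p\otimes q,\nabla\varphi)=\int p\cdot(q\cdot\nabla)\varphi$. By (A), the map $F:X\to L^2(Q)$ is continuous, and bounded on bounded sets.

Call $w\in W(V)$ a *$V$-solution* if $Rw=0$.

**Lemma 1.** *There is $c=c(\nu)>0$ with the following property. Let $w$ be a $V$-solution, let $z\in W(V)$, and put*

$$\theta_z(t)=\exp\Big(-c\int_0^t\|v+z\|_4^4\,ds\Big),\qquad C_z=\frac{2(1+\tau+\nu^{-1})}{\theta_z(\tau)}.$$

*Then*

$$\|w-z\|_X^2\le C_z\Big(\|w(0)-z(0)\|^2+\max_{t\le\tau}\Big|\int_0^t\theta_z\,\langle Rz,w-z\rangle\,ds\Big|\Big). \tag{4}$$

*Proof.* With $d=w-z$ we have

$$F(w)-F(z)=\nu\nabla d-d\otimes(v+w)-(v+z)\otimes d.$$

Since $v+w$ is divergence free and in $L^4$,

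$$(d\otimes(v+w),\nabla d)=\tfrac12\int(v+w)\cdot\nabla|d|^2=0.$$

By Hölder's inequality and (A),

$$|((v+z)\otimes d,\nabla d)|\le C\|v+z\|_4\|d\|^{1/2}\|\nabla d\|^{3/2}.$$

By (B), $\frac12\frac{d}{dt}\|d\|^2+(F(w)-F(z),\nabla d)=-\langle Rz,d\rangle$. Young's inequality therefore gives, for almost every $t$,

$$\frac{d}{dt}\|d\|^2+\nu\|\nabla d\|^2\le c\|v+z\|_4^4\|d\|^2-2\langle Rz,d\rangle. \tag{5}$$

Multiply by $\theta_z$ and integrate:

$$\theta_z(t)\|d(t)\|^2+\nu\int_0^t\theta_z\|\nabla d\|^2\,ds\le\|d(0)\|^2-2\int_0^t\theta_z\langle Rz,d\rangle\,ds.$$

Since $\theta_z\ge\theta_z(\tau)$, this proves (4). ∎

The maximum in (4) is at most $\|Rz\|_{L^2(V')}\|w-z\|_X$. Hence

$$\|w-z\|_X\le C_z^{1/2}\|w(0)-z(0)\|+C_z\|Rz\|_{L^2(V')}. \tag{6}$$

Taking for $z$ a second solution shows that **a $V$-solution is determined by its initial value**. Taking $z=0$ gives

$$\|w\|_X\le C(1+\|w(0)\|), \tag{7}$$

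where $C=C(\nu,v,\tau)$ is independent of $V$ and nondecreasing in $\tau$.

## 3. Convergence and existence

The third choice of $z$ is a field close to a weak limit of solutions. The integral in (4) is affine in $w$, so it passes to weak limits. It is then small because $w-z$ is small, and we need only boundedness of the residual $Rz$.

**Proposition 2.** *Let $V_n\subset V$ be closed subspaces. Suppose that $V$ has a dense subspace $\mathcal D$, each element of which lies in $V_n$ for all large $n$. Let $w_n$ be $V_n$-solutions with $w_n(0)\to a$ in $L^2$. Then there is a $V$-solution $w$ with $w(0)=a$, and $w_n\to w$ in $X$.*

*Proof.* **The weak limit.** By (7), $(w_n)$ is bounded in $X$. Along a subsequence,

$$w_n\rightharpoonup w\ \text{ in }L^2(0,\tau;V),\qquad F(w_n)\rightharpoonup G\ \text{ in }L^2(Q).$$

For $\varphi\in\mathcal D$, $\eta\in C_c^\infty([0,\tau))$ and large $n$,

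$$\int_0^\tau\big[\eta\,(F(w_n),\nabla\varphi)-\eta'\,(w_n,\varphi)\big]\,dt=\eta(0)\,(w_n(0),\varphi).$$

Let $n\to\infty$. Since $\mathcal D$ is dense in $V$ and $a\in H$, we obtain

$$w\in W(V),\qquad \langle w',\varphi\rangle+(G,\nabla\varphi)=0\quad(\varphi\in V),\qquad w(0)=a. \tag{8}$$

**The limit is strong.** Let $z$ be a polynomial in $t$ with coefficients in $\mathcal D$. For large $n$ we have $z\in W(V_n)$, and its residual in $V_n'$ is the restriction of its residual $Rz$ in $V'$. So (4) applies to $w_n$ and $z$.

By weak convergence, for every $t$,

$$\int_0^t\theta_z\langle Rz,w_n-z\rangle\,ds\longrightarrow\int_0^t\theta_z\langle Rz,w-z\rangle\,ds.$$

This convergence is uniform in $t$, because the increment of the left side over $[t_1,t_2]$ is at most $C\|Rz\|_{L^2(t_1,t_2;V')}$, with $C$ independent of $n$. Hence

$$\limsup_{n\to\infty}\|w_n-z\|_X^2\le C_z\big(\|w(0)-z(0)\|^2+\|Rz\|_{L^2(V')}\|w-z\|_X\big).$$

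By (B) we may let $z\to w$ in $W(V)$. Then $\|w-z\|_X\to0$, while $C_z$ and $\|Rz\|_{L^2(V')}$ stay bounded. The right side tends to zero, so the triangle inequality gives $w_n\to w$ in $X$.

It follows that $G=F(w)$, and (8) says that $w$ is a $V$-solution with $w(0)=a$. This solution is unique, and the argument applies to every subsequence. So the whole sequence converges. ∎

**Corollary 3.** *For every $V$ and every $a\in H$ there is exactly one $V$-solution with $w(0)=a$.*

*Proof.* Let $V_n$ be the span of the first $n$ terms of a dense sequence in $V$, and choose $a_n\in V_n$ with $a_n\to a$ in $L^2$. In $V_n$, the equation $Rw_n=0$ is an ordinary differential equation with a quadratic right side. By (7), its solution with $w_n(0)=a_n$ cannot blow up. Apply Proposition 2 with $\mathcal D=\bigcup_nV_n$. ∎

## 4. The initial data, and proof of the Theorem

**Lemma 4.** *Put $a_\varepsilon=U^\varepsilon-v$ for $\varepsilon\ge0$. Then $a_\varepsilon\in\mathcal H_\varepsilon$, and $a_\varepsilon$ is the orthogonal projection of $a_0$ onto $\mathcal H_\varepsilon$. Consequently $a_\varepsilon\to a_0$ in $L^2(\mathbb R^2)$.*

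*Proof.* We have $a_\varepsilon=\nabla^\perp\phi_\varepsilon$ in $\Pi_\varepsilon$, where $\phi_\varepsilon=\psi_\varepsilon-\chi$. The kernel in (2) is the Green function of $\Pi_\varepsilon$. It tends to zero as $|T_\varepsilon(x)|\to1$ and stays bounded as $x\to\infty$, uniformly for $y\in\operatorname{supp}\omega_0$. The logarithmic growth of $\psi_\varepsilon$ cancels that of $\chi$. Thus $\phi_\varepsilon$ is smooth and bounded, tends to zero at $O_\varepsilon$, and satisfies

$$\Delta\phi_\varepsilon=\omega_0-\Delta\chi\in C_c^\infty(\Pi_\varepsilon). \tag{9}$$

**Membership.** Write $\phi_\varepsilon=h\circ(1/T_\varepsilon)$, where $h$ is defined on the unit disc $\mathbb D$ minus the origin. The function $h$ is bounded, is harmonic near $0$ and near $\partial\mathbb D$, and tends to zero at $\partial\mathbb D$. By removal of the singularity and Schwarz reflection, it is smooth on $\overline{\mathbb D}$. So $h\in H^1_0(\mathbb D)$.

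Hence $h$ is the $H^1$ limit of functions $h_k\in C_c^\infty(\mathbb D)$. We may take each $h_k$ constant near $0$. Indeed, if $\rho$ is a cutoff equal to $1$ near $0$, subtracting $(h_k-h_k(0))\rho(\cdot/\delta)$ changes $h_k$ by $O(\delta)$ in $H^1$.

The fields $\nabla^\perp\big(h_k\circ(1/T_\varepsilon)\big)$ then belong to $\mathcal D_\varepsilon$. They converge to $a_\varepsilon$ in $L^2$, by conformal invariance of the Dirichlet integral. So $a_\varepsilon\in\mathcal H_\varepsilon$.

**Orthogonality.** Any $\varphi\in\mathcal D_\varepsilon$ equals $\nabla^\perp\zeta$ for some $\zeta\in C^\infty(\mathbb R^2)$ that is constant near infinity. Since $O_\varepsilon$ is connected, we may take $\zeta=0$ near $O_\varepsilon$. By (9), $q=\phi_0-\phi_\varepsilon$ is a bounded harmonic function in $\Pi_\varepsilon$, so $\nabla q=O(|x|^{-2})$ at infinity. Green's formula gives

$$(a_0-a_\varepsilon,\varphi)=\int_{\Pi_\varepsilon}\nabla q\cdot\nabla\zeta=\lim_{r\to\infty}\int_{|x|=r}\zeta\,\partial_rq=0.$$

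**Convergence.** Let $\varphi\in\mathcal D_0$. By (1), $\varphi\in\mathcal H_\varepsilon$ for small $\varepsilon$, and then $\|a_0-a_\varepsilon\|\le\|a_0-\varphi\|$. The right side can be made arbitrarily small, because $a_0\in\mathcal H_0$. ∎

**Proof of the Theorem.** For $u=v+w$ in the class of weak solutions, (3) reads

$$\int_0^\infty\big[(w,\partial_t\Psi)-(F(w),\nabla\Psi)\big]\,dt=0.$$

Take $\Psi=\eta(t)\varphi(x)$ with $\varphi\in\mathcal D_\varepsilon$. Since $F(w)\in L^2(Q)$, we find that $w$ is a $\mathcal V_\varepsilon$-solution on every interval $[0,\tau]$. Conversely, if $w$ is such a solution, then (B) applied to $(w,\Psi)$ gives (3).

As $a_\varepsilon\in\mathcal H_\varepsilon$, Corollary 3 gives a unique $\mathcal V_\varepsilon$-solution $w_\varepsilon$ with initial value $a_\varepsilon$ on each $[0,\tau]$. By uniqueness these agree for different $\tau$. So $u^\varepsilon=v+w_\varepsilon$ exists and is unique, for $\varepsilon=0$ as well as for $\varepsilon>0$.

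Let $\varepsilon_n\to0$. By (1) and Lemma 4, Proposition 2 applies with $V_n=\mathcal V_{\varepsilon_n}$, $V=\mathcal V_0$ and $\mathcal D=\mathcal D_0$. Therefore $u^{\varepsilon_n}-u^0=w_{\varepsilon_n}-w_0\to0$ in $X$. ∎

## 5. The Theorem contains Lacave's

Our initial data and our notion of solution in $\Pi_0$ are those of [L1], and our convergence implies convergence in $L^2_{\rm loc}$. It remains to compare the hypotheses and the solutions for $\varepsilon>0$.

**The hypotheses.** In [L1], $O_\varepsilon$ is the closure of a smooth Jordan domain containing $\Gamma$. The first of the five conditions in [L1, Assumption 2.4] is

$$\delta_\varepsilon:=\sup_{\Pi_\varepsilon}\frac{|T_\varepsilon-T_0|}{|T_0|}\longrightarrow0.$$

This alone implies (S). Indeed, when $\delta_\varepsilon<1$ it gives $|T_0|\le(1-\delta_\varepsilon)^{-1}$ on $\partial O_\varepsilon$. The set $\{|T_0|>(1-\delta_\varepsilon)^{-1}\}$ is connected, unbounded and disjoint from $\partial O_\varepsilon$, so it misses $O_\varepsilon$. Since $\inf|T_0|>1$ outside any neighbourhood of $\Gamma$, (S) follows.

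**The solutions for $\varepsilon>0$.** Lacave takes these from Kozono and Yamazaki, and uses them as energy-class solutions. For completeness, we verify that they are our $u^\varepsilon$.

The result of [KY], as stated in [G, Theorem 3], includes the following. In a smooth exterior domain, let $U\in L^{2,\infty}$ be bounded, divergence free and tangent to the boundary. Then there is a unique global solution $u$ such that $u(t)\to U$ weak-$*$ in $L^{2,\infty}$ as $t\to0$, and

$$\sup_{0<t<\tau}\big(\|u(t)\|_{L^{2,\infty}}+t^{1/4}\|u(t)\|_4\big)<\infty\quad\text{for all }\tau.$$

We have $v\in L^{2,\infty}\cap L^4$ and $w=u^\varepsilon-v\in C([0,\infty);L^2)$. By (A), it therefore suffices to bound $t\|\nabla w(t)\|^2$ on $(0,\tau)$.

For $1<\mu<2$, the field $z(t)=w(\mu t)$ satisfies

$$z(0)=w(0),\qquad\langle Rz,\varphi\rangle=(1-\mu)(F(z),\nabla\varphi).$$

So (6) gives $\|w(\mu t)-w(t)\|\le C(\mu-1)$ for $t\le\tau$, with $C$ independent of $\mu$. Letting $\mu\to1$, we get $\big|\frac d{dt}\|w\|^2\big|\le C/t$ almost everywhere. Now (5) with $z=0$ gives

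$$\nu\|\nabla w\|^2\le C/t+2\|F(0)\|\,\|\nabla w\|.$$

Thus $\|\nabla w(t)\|^2\le C/t$ for almost every $t\in(0,\tau)$. The bound extends to every such $t$ by continuity in $L^2$ and weak lower semicontinuity. Hence $u^\varepsilon$ is the Kozono–Yamazaki solution, and Theorem 1.1 and Proposition 5.1 of [L1] follow in full.
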